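\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\divH}{\operatorname{div}_H}
\newcommand{\Ls}{L^p_{\overline\sigma}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Global analytic solutions to the primitive equations]{A short proof of global well-posedness and analyticity for the primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive equations, maximal $L^q$-regularity, critical Besov spaces, analyticity}

\begin{document}

\begin{abstract}
Giga, Gries, Hieber, Hussein and Kashiwabara proved that the $3D$ primitive equations have a unique global strong solution for large data in the critical Besov space $B^{2/p}_{pq}$, $1/p+1/q\le1$, and that this solution is real analytic for $t>0$ if the force is. This article gives a short proof, built on one perturbation lemma for the heat equation. Global existence is obtained without any time derivative of the force. Analyticity is proved up to the boundary for Dirichlet, Neumann and mixed conditions alike.
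\end{abstract}

\maketitle

\section{Introduction}

The primitive equations describe large-scale flow in the ocean and the atmosphere. They arise when the vertical momentum equation of the Navier--Stokes system is replaced by the hydrostatic balance, and their mathematical theory goes back to Lions, Temam and Wang \cite{LTW}. Global strong solutions for large $H^1$-data are due to Cao and Titi \cite{CT}; see also Kobelkov \cite{Kob} and, for Dirichlet conditions, Kukavica and Ziane \cite{KZ}. An $L^p$-theory was begun by Hieber and Kashiwabara \cite{HK}.

Giga, Gries, Hieber, Hussein and Kashiwabara \cite{G5} extended global well-posedness to the critical spaces $B^{2/p}_{pq}$ and proved that the solutions become analytic. Their proof uses the $H^\infty$-calculus of the hydrostatic Stokes operator \cite{G5a}, the local theory of Pr\"uss and Wilke \cite{PW}, and a continuation theorem based on compactness. To apply the latter they differentiate the equation in time and bound the solution in $H^2$. Kashiwabara \cite{Kas} recently gave more direct energy estimates for the unforced equations, taking existence and smoothness from \cite{G5}.

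The purpose of this article is to prove both main theorems of \cite{G5} without these tools. From parabolic theory we quote only maximal regularity for the heat equation. The argument is shorter for three reasons.

First, the local theory reduces to one linear statement, Lemma~\ref{lem:pert}, which follows from Gronwall's inequality. It shows that the quadratic map sending a solution to its data has an invertible derivative everywhere. Uniqueness, local existence, continuation and regularity in time are all read off from this fact.

Second, the same lemma carries a solution from one pair of exponents $(p,q)$ to another. A solution is regular enough, as a drift, for the linear theory with any exponents below $(2p,2q)$. One step therefore leads to $(2,2)$, where energy estimates are available, and finitely many steps lead back. No compactness, $H^2$-bound or time derivative of the force is needed.

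Third, once the solution is analytic in $(t,x,y)$, the equations form a first order system in $z$ to which the Cauchy--Kovalevskaya theorem applies. This replaces the localization near the Dirichlet boundary that is outlined in \cite{G5}.

The individual devices have precedents, and the contribution here is the way they are combined. Treating the boundary part of the pressure as a perturbation of the Laplacian is the idea of \cite{G5a}. Lemma~\ref{lem:pert} is a simple variant of the perturbation theorems of Theewis and Veraar \cite{TV}, who also use reiteration as in Lemma~\ref{lem:int}. See Agresti and Veraar \cite{AV} for related interpolation and bootstrap arguments. The Navier--Stokes equations were studied as an open injective map by Shlapunov and Tarkhanov \cite{ST}, and local existence is deduced from openness much as in Hamilton \cite{Ham}. The parameter trick, used also in \cite{G5}, is due to Masuda \cite{Mas} and Angenent \cite{Ang}. The uniqueness argument in the variable $z$ is Ovsyannikov's, see \cite{Nir}. Finally, the coupled estimate for $\norm v_{L^4}$ and $\norm{\partial_zv}_{L^2}$ is essentially that of \cite[Section~3.1]{Kas}, with a force added. Earlier forms of it are in \cite{KZ,HK} and, for Neumann conditions, in \cite{LT}.

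Section~\ref{sec:pre} fixes the setting and Section~\ref{sec:main} states the results. The linear estimates are proved in Section~\ref{sec:lin} and applied to the nonlinear problem in Section~\ref{sec:quad}. The proofs are completed in Section~\ref{sec:proofs}, and Section~\ref{sec:end} comments on the hypotheses.

\section{Preliminaries}\label{sec:pre}

Let $G=\R^2/\Z^2$ and $\Omega=G\times(-h,0)$ with $h>0$, so that all functions are periodic in the horizontal variables $x,y$. The boundary $\Gamma$ consists of the top and the bottom. Let $\Gamma_D$ be the union of none, one or both of them, and let $\Gamma_N=\Gamma\setminus\Gamma_D$. The horizontal velocity $v$, with values in $\R^2$, and the surface pressure $\pi_s=\pi_s(t,x,y)$ satisfy
\begin{equation}\label{eq:PE}
\left\{
\begin{aligned}
&\partial_tv-\Delta v+N(v,v)+\nabla_H\pi_s=f,\qquad \divH\overline v=0,\qquad v(0)=v_0,\\
&v|_{\Gamma_D}=0,\qquad \partial_zv|_{\Gamma_N}=0 .
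\end{aligned}\right.
\end{equation}
Here the index $H$ refers to $x,y$, and
\[
\overline v=\frac1h\int_{-h}^0v\,dz,\qquad w(v)=-\int_{-h}^z\divH v\,d\zeta,\qquad N(v,u)=v\cdot\nabla_Hu+w(v)\partial_zu .
\]

For $1<p<\infty$ we write $L^p=L^p(\Omega)^2$, and $\norm\cdot_p$, $\norm\cdot_{k,p}$ for the norms of $L^p$ and $W^{k,p}(\Omega)$. We set
\[
D_p=\{u\in W^{2,p}(\Omega)^2: u|_{\Gamma_D}=0,\ \partial_zu|_{\Gamma_N}=0\},\qquad Y^\alpha_{pq}=(L^p,D_p)_{\alpha,q}.
\]
The projections
\[
Qg=\nabla_H\Delta_H^{-1}\divH\overline g,\qquad P=1-Q
\]
are bounded on $L^p$, as the Riesz transforms on $G$ are, and they are orthogonal on $L^2$. The kernel of $Q$ is $\Ls=\{g\in L^p:\divH\overline g=0\}$. The hydrostatic Stokes operator is $A_p=P\Delta$ with $D(A_p)=D_p\cap\Ls$.

The initial values in \cite{G5} are taken from $X_{\alpha,q}=(\Ls,D(A_p))_{\alpha,q}$, which is contained in $Y^\alpha_{pq}\cap\Ls$. For $2\alpha\notin\{1/p,1+1/p\}$, the space $Y^\alpha_{pq}$ is the Besov space $B^{2\alpha}_{pq}(\Omega)^2$ with those boundary conditions whose traces exist, see \cite[Section~4.3.3]{Tri}. In particular, $Y^{1/p}_{pq}=\{u\in B^{2/p}_{pq}(\Omega)^2:u|_{\Gamma_D}=0\}$. The proofs do not use this description.

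Let $J=(a,b)$ be bounded, $1<q<\infty$ and $1/q<\mu\le1$. The space $L^q_\mu(J;X)$ consists of all $u$ with $(t-a)^{1-\mu}u\in L^q(J;X)$, and $H^{k,q}_\mu(J;X)$ of those whose derivatives up to order $k$ lie in $L^q_\mu(J;X)$. We abbreviate
\[
\E=\E(J)=H^{1,q}_\mu(J;L^p)\cap L^q_\mu(J;D_p),\qquad \F=L^q_\mu(J;L^p),\qquad Y=Y^{\mu-1/q}_{pq}.
\]
For $\mu=1$ we also write $\E^{p,q}(J)$.

Since $Qf$ can be absorbed in the pressure, we assume $f=Pf$ in all proofs. With $L=-\Delta+Q\partial_z^2$ and $F=PN$ we study
\begin{equation}\label{eq:abs}
\partial_tv+Lv+F(v,v)=f,\qquad v(0)=v_0,
\end{equation}
in $\E$, where no divergence constraint is imposed. Written out, the equation is
\begin{equation}\label{eq:Pi}
\partial_tv-\Delta v+N(v,v)+\Pi(v)=f,\qquad \Pi(v)=Q\big(\partial_z^2v-N(v,v)\big).
\end{equation}
If $Qv_0=0$, then \eqref{eq:abs} is equivalent to \eqref{eq:PE}. Indeed, applying $Q$ to \eqref{eq:abs} gives $\partial_tQv=\Delta_HQv$, so all Fourier coefficients of $Qv$ stay zero. Then \eqref{eq:Pi} is \eqref{eq:PE} with $\nabla_H\pi_s=\Pi(v)$. Conversely, $Qv=0$ implies $Lv=-P\Delta v$, so applying $P$ to \eqref{eq:PE} gives \eqref{eq:abs}.

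\section{Main Results}\label{sec:main}

Throughout this section $0<T<\infty$ and
\begin{equation}\label{eq:exp}
1<p,q<\infty,\qquad 1/p+1/q\le\mu\le1 .
\end{equation}
The critical case is $\mu=1/p+1/q$, where $Y=Y^{1/p}_{pq}$.

\begin{theorem}[Global well-posedness]\label{thm:glob}
Let $v_0\in Y\cap\Ls$, for instance $v_0\in X_{\mu-1/q,q}$, and let $Pf\in L^q_\mu(0,T;\Ls)$. There is $\delta_0>0$, determined by these data, with the following property. If $Pf\in L^2(\delta,T;L^2)$ for some $\delta\in(0,\delta_0)$, then \eqref{eq:PE} has a unique solution
\begin{equation}\label{eq:class}
v\in H^{1,q}_\mu(0,T;\Ls)\cap L^q_\mu(0,T;D(A_p)).
\end{equation}
\end{theorem}

In the second theorem, a function is called smooth or analytic on $(0,T)\times\overline\Omega$ if it is so jointly in all variables and up to the boundary.

\begin{theorem}[Regularity]\label{thm:reg}
Let $v$ be a solution of \eqref{eq:PE} in the class \eqref{eq:class}, with $Pf\in L^q_\mu(0,T;\Ls)$.
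\begin{itemize}
\item[(a)] Suppose that $t^j\partial_t^jPf\in L^q_\mu(0,T;L^p)$ for $0\le j\le k$, as is the case if $Pf\in H^{k,q}_\mu(0,T;L^p)$. Then $t^j\partial_t^jv$ belongs to the class \eqref{eq:class} for $0\le j\le k$, and
\[
v\in H^{k+1,q}_{loc}(0,T;\Ls)\cap H^{k,q}_{loc}(0,T;D(A_p))\cap C^k((0,T);X_{1-1/q,q}).
\]
\item[(b)] If $Pf\colon(0,T)\to\Ls$ is smooth, respectively real analytic, then so is $v\colon(0,T)\to D(A_p)$.
\item[(c)] If $Pf$ is smooth, respectively real analytic, on $(0,T)\times\overline\Omega$, then so is $v$.
\end{itemize}
\end{theorem}

\begin{remarks}
(a) Theorem~\ref{thm:glob} contains \cite[Theorem~3.1]{G5}, which assumes $Pf\in H^{1,q}_\mu(0,T;L^p)\cap H^{1,2}(\delta,T;L^2)$ for a sufficiently small $\delta$. The number $\delta_0$ is the existence time of the local solution.

(b) Theorem~\ref{thm:reg} is \cite[Theorem~3.3]{G5}, with the weighted estimates in part (a) now valid up to $T$. We read the time exponent of $H^{k+1,p}_{loc}$ there as $q$, and the periodic spaces in part (c) as spaces on $\overline\Omega$.

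(c) For $p=q=2$ and $\mu=1$ one has $Y=\{u\in H^1(\Omega)^2:u|_{\Gamma_D}=0\}$. The two theorems, with $k=1$, then give \cite[Proposition~3.2]{G5}.
\end{remarks}

\section{Linear Theory}\label{sec:lin}

In this section $1<p,q<\infty$ and $1/q<\mu\le1$ are arbitrary. We quote the following fact about the heat equation:
\begin{equation}\label{eq:MR}
\begin{gathered}
\E\hookrightarrow C([a,b];Y),\quad\text{and}\\
u\mapsto(\partial_tu-\Delta u,\,u(a))\ \text{ is an isomorphism from $\E$ onto $\F\times Y$.}
\end{gathered}
\end{equation}
For $\mu=1$, odd reflection at $\Gamma_D$ and even reflection at $\Gamma_N$ reduce this to classical maximal regularity on a torus. The weights are added by \cite[Section~3]{PS}.

Let $\omega=(t-a)^{(1-\mu)q}$ and $a<\tau\le b$. Cutting off the right-hand side at time $\tau$ does not change the solution on $(a,\tau)$. Hence \eqref{eq:MR} gives, with $C$ independent of $\tau$,
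\begin{equation}\label{eq:MRtau}
\norm{u(\tau)}_Y^q+\int_a^\tau\omega\norm u_{2,p}^q\,dt\le C\norm{u(a)}_Y^q+C\int_a^\tau\omega\norm{\partial_tu-\Delta u}_p^q\,dt .
\end{equation}

\begin{lemma}\label{lem:pert}
Let $B\colon J\to\mathcal L(D_p,L^p)$ be strongly measurable and $0<\theta<1$. Assume that
\[
\norm{B(t)u}_p\le m(t)\norm u_Y^\theta\norm u_{2,p}^{1-\theta}\quad(u\in D_p),\qquad\text{where } m^{1/\theta}\in L^q_\mu(J).
\]
Then $u\mapsto(\partial_tu+Lu+Bu,\,u(a))$ is an isomorphism from $\E$ onto $\F\times Y$.
\end{lemma}

\begin{proof}
The vertical mean of $\partial_z^2u$ is a difference of boundary values of $\partial_zu$. By the trace inequality,
\[
\norm{Q\partial_z^2u}_p\le C\norm{\partial_zu}_{L^p(\Gamma)}\le\varepsilon\norm u_{2,p}+C_\varepsilon\norm u_p .
\]
So by Young's inequality $K=Q\partial_z^2+B$ satisfies
\[
\norm{K(t)u}_p\le\varepsilon\norm u_{2,p}+C_\varepsilon n(t)\norm u_Y,\qquad n=1+m^{1/\theta}\in L^q_\mu(J),
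\]
for every $\varepsilon>0$. In particular $K\colon\E\to\F$ is bounded. Let $u\in\E$, $s\in[0,1]$ and $g=\partial_tu-\Delta u+sKu$. For small $\varepsilon$, \eqref{eq:MRtau} yields
\[
\norm{u(\tau)}_Y^q+\frac12\int_a^\tau\omega\norm u_{2,p}^q\,dt\le C\big(\norm{u(a)}_Y^q+\norm g_\F^q\big)+C\int_a^\tau\omega n^q\norm u_Y^q\,dt .
\]
Since $\omega n^q\in L^1(J)$, Gronwall's inequality bounds the left-hand side, and the equation then bounds $\partial_tu$. Thus $\norm u_\E\le C(\norm{u(a)}_Y+\norm g_\F)$ uniformly in $s$. The method of continuity carries \eqref{eq:MR} from $s=0$ to $s=1$.
\end{proof}

To apply the lemma we use the norms of $L^p_zL^r_H=L^p(-h,0;L^r(G))$ and write
\[
[u]_{p,r}=\norm u_{L^p_zL^r_H}+\norm{\nabla u}_{L^p_zL^r_H}.
\]
Integration in $z$ gives
\begin{equation}\label{eq:sup}
\norm v_{L^\infty_zL^r_H}\le C\big(\norm v_{L^1_zL^r_H}+\norm{\partial_zv}_{L^1_zL^r_H}\big),\qquad \norm{w(v)}_{L^\infty_zL^r_H}\le C[v]_{1,r}.
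\end{equation}
Hence, by H\"older's inequality,
\begin{equation}\label{eq:N}
\norm{N(v,u)}_p\le C[v]_{1,r}[u]_{p,\rho}\qquad\text{if } 1/r+1/\rho=1/p .
\end{equation}

\begin{lemma}\label{lem:int}
Let $\max\{2,p\}<r<\infty$ and $1/r+1/\rho=1/p$. If $\alpha,\theta\in(0,1)$ satisfy $\theta(1-\alpha)\le1/2-1/r$, then
\[
[u]_{p,\rho}\le C\norm u_{Y^\alpha_{pq}}^\theta\norm u_{2,p}^{1-\theta},\qquad u\in D_p .
\]
\end{lemma}

\begin{proof}
Apply the two-dimensional Gagliardo--Nirenberg inequality
\[
\norm g_{L^\rho(G)}\le C\norm g_{L^p(G)}^{1-2/r}\norm g_{W^{1,p}(G)}^{2/r}
\]
to $u$ and $\nabla u$ at each height $z$. H\"older's inequality in $z$ and $\norm u_{1,p}^2\le C\norm u_p\norm u_{2,p}$ give
\[
[u]_{p,\rho}\le C\norm u_{1,p}^{1-2/r}\norm u_{2,p}^{2/r}\le C\norm u_p^{1-\beta}\norm u_{2,p}^\beta
\]
for $\beta=1/2+1/r$, and hence for the exponent $\beta=1-\theta(1-\alpha)$, which is at least as large. Such an inequality means that $[u]_{p,\rho}$ is bounded by the norm of $(L^p,D_p)_{\beta,1}$. By reiteration this space equals $(Y^\alpha_{pq},D_p)_{1-\theta,1}$, whose norm is at most $C\norm u_{Y^\alpha_{pq}}^\theta\norm u_{2,p}^{1-\theta}$. For these two facts see \cite[Sections~1.10.1 and 1.10.2]{Tri}.
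\end{proof}

\section{The quadratic equation and maximal $L^q$-regularity}\label{sec:quad}

From now on \eqref{eq:exp} is assumed. Take $r=\rho=2p$, $\theta=1/2$ and $\alpha=\mu-1/q$ in Lemma~\ref{lem:int}. Its hypothesis is then exactly $\mu\ge1/p+1/q$. Together with $\E\hookrightarrow C([a,b];Y)$ we get
\begin{equation}\label{eq:key}
[u]_{p,2p}^2\le C\norm u_Y\norm u_{2,p},\qquad \big\lVert[u]_{p,2p}^2\big\rVert_{L^q_\mu(J)}\le C\norm u_\E^2 .
\end{equation}
By \eqref{eq:N} and the Cauchy--Schwarz inequality, $N$ and $F$ are bounded bilinear maps $\E\times\E\to\F$.

\begin{proposition}\label{prop:Phi}
The map
\[
\Phi\colon\E\to\F\times Y,\qquad\Phi(v)=\big(\partial_tv+Lv+F(v,v),\,v(a)\big),
\]
has an invertible derivative at every point. It is injective and its range is open.
\end{proposition}

\begin{proof}
We have $\Phi'(v)u=(\partial_tu+Lu+Bu,\,u(a))$ with $Bu=F(v,u)+F(u,v)$. By \eqref{eq:N} and \eqref{eq:key}, Lemma~\ref{lem:pert} applies with $\theta=1/2$ and $m=C[v]_{p,2p}$. So $\Phi'(v)$ is invertible, and the range is open by the inverse function theorem. As $\Phi$ is quadratic,
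\[
\Phi(v_1)-\Phi(v_2)=\Phi'\big(\tfrac12(v_1+v_2)\big)(v_1-v_2),
\]
which proves injectivity.
\end{proof}

The next lemma changes the exponents.

\begin{lemma}\label{lem:change}
Let $1/p+1/q\le1$, $1<p_1<2p$ and $1<q_1<2q$. If $v\in\E^{p,q}(a,b)$ solves $\partial_tv+Lv+F(v,v)=f$ and $f\in L^{q_1}(a,b;L^{p_1})$, then $v\in\E^{p_1,q_1}(a',b)$ for every $a'\in(a,b)$.
\end{lemma}

\begin{proof}
By \eqref{eq:key}, $m=[v]_{p,2p}$ lies in $L^{2q}(a,b)$. Let $1<\tilde p<2p$ and $1<\tilde q<2q$. Put $r=2p$, $\alpha=1-1/\tilde q$ and $\theta=\tilde q/(2q)$. Then $\theta(1-\alpha)=1/(2q)\le1/2-1/r$, so \eqref{eq:N} and Lemma~\ref{lem:int} give
\[
\norm{F(v(t),u)}_{\tilde p}\le Cm(t)\norm u_{Y^\alpha_{\tilde p\tilde q}}^\theta\norm u_{2,\tilde p}^{1-\theta},\qquad m^{1/\theta}\in L^{\tilde q}(a,b).
\]
By Lemma~\ref{lem:pert}, the linear problem
\begin{equation}\label{eq:drift}
\partial_tu+Lu+F(v,u)=g,\qquad u(a)=0,
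\end{equation}
has exactly one solution in $\E^{\tilde p,\tilde q}(a,b)$ for each $g\in L^{\tilde q}(a,b;L^{\tilde p})$.

Take $g=(t-a)f+v$. It lies in $L^{q_1}(a,b;L^{p_1})$, because $\norm v_{2p}\le Cm$ by \eqref{eq:sup}. So \eqref{eq:drift} has a solution $u\in\E^{p_1,q_1}(a,b)$. The function $(t-a)v\in\E^{p,q}(a,b)$ is also a solution. Uniqueness for $\tilde p=\min\{p,p_1\}$ and $\tilde q=\min\{q,q_1\}$ shows that $(t-a)v=u$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Local well-posedness}

\begin{proposition}\label{prop:loc}
Let $v_0\in Y$ and $f\in L^q_\mu(0,T;L^p)$. There are $t_+\in(0,T]$ and a function $v$ which, for every $\tau<t_+$, is the unique solution of \eqref{eq:abs} in $\E(0,\tau)$. If $v\in\E(0,t_+)$, then $t_+=T$.
\end{proposition}

\begin{proof}
Call $\tau\in[0,T]$ \emph{reachable} if there is $u\in\E(0,T)$ with $\Phi(u)=(g,v_0)$ and $g=f$ on $(0,\tau)$. By \eqref{eq:MR}, $0$ is reachable. Suppose that $\tau<T$ is reachable, and replace $g$ by $f$ on $(\tau,\tau+\varepsilon)$. For small $\varepsilon$ this is a small change in $\F$. The range of $\Phi$ is open, so $\tau+\varepsilon$ is reachable.

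Let $t_+>0$ be the supremum of the reachable times. By the injectivity of $\Phi$ on each $(0,\tau)$, the corresponding solutions are unique and fit together to one function $v$. If $v\in\E(0,t_+)$, extend it to an element of $\E(0,T)$ by solving the heat equation from time $t_+$ on. Then $t_+$ is reachable, which forces $t_+=T$.
\end{proof}

\subsection{Time and space regularity}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
\textbf{Step 1: parameters.} For $\sigma=(\lambda,\eta)\in(0,1]\times\R^2$ put
\[
g_\sigma(t,x,y,z)=g\big(\lambda t,(x,y)+t\eta,z\big).
\]
Let $\sigma_0=(1,0)$ and $\xi=(t,x,y)$. In the sense of distributions,
\begin{equation}\label{eq:chain}
\partial_\sigma^\gamma g_\sigma=t^{|\gamma|}(\partial_\xi^\gamma g)_\sigma .
\end{equation}
Dilations and translations are strongly continuous on $\F$, by density of continuous compactly supported functions. Since $\partial_t(v_\sigma)=\lambda(\partial_tv)_\sigma+\eta\cdot\nabla_Hv_\sigma$, it follows that $\sigma\mapsto(v_\sigma,f_\sigma)\in\E\times\F$ is continuous. Moreover, $u=v_\sigma$ solves
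\[
\partial_tu-\eta\cdot\nabla_Hu+\lambda\big(Lu+F(u,u)-g\big)=0,\qquad u(0)=v_0,
\]
with $g=f_\sigma$. This equation is given by a continuous polynomial in $(\sigma,g,u)\in\R^3\times\F\times\E$, whose $u$-derivative at $(\sigma_0,f,v)$ is the isomorphism $\Phi'(v)$. The analytic implicit function theorem \cite[Theorem~15.3]{Dei} provides an analytic $\E$-valued map $V$ near $(\sigma_0,f)$ such that
\begin{equation}\label{eq:V}
v_\sigma=V(\sigma,f_\sigma)\qquad\text{for $\sigma$ near $\sigma_0$ with $\lambda\le1$.}
\end{equation}

\textbf{Step 2: proof of (a).} Take $\eta=0$. The derivatives $\partial_\lambda^jf_\sigma=\lambda^{-j}(t^j\partial_t^jf)_\sigma$, $j\le k$, are continuous in $\lambda\in(0,1]$ with values in $\F$. By \eqref{eq:V}, the map $\lambda\mapsto v_\sigma\in\E$ is of class $C^k$ up to $\lambda=1$. By \eqref{eq:chain}, its derivatives there are $t^j\partial_t^jv$. These lie in $\E$ and in the kernel of $Q$. The local statements follow, the last one by the trace theorem for the couple $(\Ls,D(A_p))$.

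\textbf{Step 3: proof of (b) and tangential regularity.} Fix $t_0\in(0,T)$ and $0<a<t_0<b<T$. Apply Step~1 on $(a,b)$, with $a$ as the origin of time and $\mu=1$. In case (b) keep $\eta=0$, and use only time derivatives below.

Now $f$ is smooth, respectively analytic, on a neighbourhood of the closed time interval. Hence so is $\sigma\mapsto f_\sigma\in\F$ on a full neighbourhood of $\sigma_0$. The same follows for $V(\sigma,f_\sigma)\in\E$ and for $\Pi(V(\sigma,f_\sigma))\in\F$. For $\lambda\le1$ these equal $v_\sigma$ and $\Pi(v)_\sigma$. Let $I\subset(a,b)$ be a compact interval with $t_0$ in its interior. By \eqref{eq:chain},
\begin{equation}\label{eq:tang}
\norm{\partial_\xi^\gamma v}_{L^q(I;D_p)}+\norm{\partial_\xi^\gamma\Pi(v)}_{L^q(I;L^p)}\le c_\gamma<\infty\qquad\text{for all }\gamma .
\end{equation}
In the analytic case, Cauchy's estimates allow us to take $c_\gamma=C^{|\gamma|+1}\gamma!$. Now (b) follows from $H^{1,q}(I;D_p)\hookrightarrow C(I;D_p)$.

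\textbf{Step 4: proof of (c).} Let $U=(v,\nabla_Hv,v_z,w,\Pi)$, where $v_z=\partial_zv$, $w=w(v)$ and $\Pi=\Pi(v)$. By \eqref{eq:Pi},
\[
\partial_zU=\big(v_z,\ \nabla_Hv_z,\ \partial_tv-\divH\nabla_Hv+v\cdot\nabla_Hv+wv_z+\Pi-f,\ -\divH v,\ 0\big).
\]
This system has the form
\begin{equation}\label{eq:CK}
\partial_zU=\sum_{i=1}^3H_i\partial_{\xi_i}U+R(U)+g,
\end{equation}
with constant matrices $H_i$, a quadratic polynomial $R$, and $g=(0,0,-f,0,0)$.

The third entry of $\partial_zU$ is $\partial_z^2v$. So by \eqref{eq:tang}, $\partial_\xi^\gamma U$ and $\partial_z\partial_\xi^\gamma U$ have norm at most $Cc_\gamma$ in $L^1(I\times\Omega)$. Apply the one-dimensional embedding $W^{1,1}\hookrightarrow C$ in each of the four variables. It shows that every $\partial_\xi^\gamma U$ is continuous on $I\times\overline\Omega$, and in the analytic case bounded by $C^{|\gamma|+1}\gamma!$ with a new $C$. Induction on the number of $z$-derivatives in \eqref{eq:CK} then shows that $U$ is smooth.

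In the analytic case, fix $\xi_0=(t_0,x_0,y_0)$ and $z_0\in[-h,0]$. By the bounds just obtained, $U(\cdot,z)$ extends holomorphically to a complex polydisc of some radius $2r\le1$ about $\xi_0$, boundedly and continuously in $z$. The Cauchy--Kovalevskaya theorem gives a holomorphic solution $\widetilde U$ of \eqref{eq:CK} near $(\xi_0,z_0)$ with $\widetilde U(\cdot,z_0)=U(\cdot,z_0)$.

It remains to see that $W=U-\widetilde U$ vanishes near $(\xi_0,z_0)$. Let $|\cdot|_s$ be the supremum over the polydisc of radius $s$. After shrinking $r$, we have $|W(z)|_{2r}\le C_0$ for $z\in[-h,0]$ near $z_0$, and $|R(U)-R(\widetilde U)|\le C|W|$ on that polydisc. Equation \eqref{eq:CK}, integrated in $z$, remains true for complex $\xi$ by the identity theorem. So Cauchy's estimate gives
\[
|W(z)|_s\le\frac C\varepsilon\,\Big|\int_{z_0}^z|W(\zeta)|_{s+\varepsilon}\,d\zeta\Big|,\qquad r\le s<s+\varepsilon\le2r .
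\]
Iterating $n$ times with $\varepsilon=r/n$, we obtain
\[
|W(z)|_r\le\frac{C_0}{n!}\Big(\frac{Cn|z-z_0|}r\Big)^n\le C_0\Big(\frac{Ce|z-z_0|}r\Big)^n .
\]
This tends to $0$ for $z$ near $z_0$. Hence $U$ is analytic at $(\xi_0,z_0)$.
\end{proof}

\subsection{\textit{A priori} bounds in $H^1(L^2)\cap L^2(H^2)$}

\begin{proposition}\label{prop:apriori}
Let $f\in L^2(a,b;L^2)$. Let $v$ satisfy \eqref{eq:Pi} and $Qv=0$, and suppose that $v\in\E^{2,2}(a,\tau)$ for every $\tau<b$. Then $v\in\E^{2,2}(a,b)$.
\end{proposition}

\begin{proof}
Write $w=w(v)$, $N=N(v,v)$ and $\Pi=\Pi(v)$. We test \eqref{eq:Pi} with $v$, $|v|^2v$ and $-v_{zz}$. All three lie in $L^2(a,\tau;L^2)$, since $v\in C([a,\tau];H^1)$ and $H^1\subset L^6$. The field $(v,w)$ is divergence free and $w=0$ on $\Gamma$, so $N$ is orthogonal to $v$ and to $|v|^2v$.

\textbf{Step 1: energy and pressure.} As $\Pi$ is orthogonal to $v$, testing with $v$ gives $v\in L^\infty(a,b;L^2)\cap L^2(a,b;H^1)$. Thus
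\[
\kappa=1+\norm v_{1,2}^2+\norm f_2^2\in L^1(a,b).
\]
Put
\[
E=1+\norm v_4^4,\qquad M=\big\lVert|v||\nabla v|\big\rVert_2,\qquad S=\norm{v_z}_{L^2(\Gamma)} .
\]
Integration by parts in $z$ shows that $N$ has the same vertical mean as $v\cdot\nabla_Hv+(\divH v)v$. Also $\norm{\overline{v_{zz}}}_{L^2(G)}\le CS$. Therefore
\begin{equation}\label{eq:press}
\norm\Pi_{L^2(G)}\le C(M+S).
\end{equation}

\textbf{Step 2: testing with $|v|^2v$.} Since $\Pi$ does not depend on $z$,
\[
\tfrac14E'+M^2\le h\norm\Pi_{L^2(G)}\big\lVert\overline{|v|^3}\big\rVert_{L^2(G)}+\norm f_2\big\lVert|v|^3\big\rVert_2 .
\]
The embeddings $W^{1,1}(G)\subset L^2(G)$ and $H^1(\Omega)\subset L^6(\Omega)$ give
\begin{align*}
\big\lVert\overline{|v|^3}\big\rVert_{L^2(G)}&\le C\int_\Omega|v|^2(|v|+|\nabla v|)\le C\norm v_4^2\norm v_{1,2}\le C(\kappa E)^{1/2},\\
\big\lVert|v|^3\big\rVert_2&\le\big\lVert|v|^2\big\rVert_6\norm v_3\le C(M+E^{1/2})E^{1/2}.
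\end{align*}
With \eqref{eq:press} we get $\frac14E'+M^2\le C(M+S+E^{1/2})(\kappa E)^{1/2}$. By Young's inequality,
\begin{equation}\label{eq:L4}
E'+M^2\le S^2+C\kappa E .
\end{equation}

\textbf{Step 3: testing with $-v_{zz}$.} At each component of $\Gamma$ either $v$ or $v_z$ vanishes, so the linear terms produce no boundary integrals:
\[
\frac12\frac d{dt}\norm{v_z}_2^2+\norm{\nabla v_z}_2^2=\int_\Omega(N+\Pi-f)\cdot v_{zz}.
\]
Integrating by parts first in $z$ and then in $x,y$, we find
\[
\int_\Omega wv_z\cdot v_{zz}=\frac12\int_\Omega(\divH v)|v_z|^2=-\int_\Omega(v\cdot\nabla_Hv_z)\cdot v_z .
\]
Hence $|\int_\Omega N\cdot v_{zz}|\le2M\norm{\nabla v_z}_2$. By \eqref{eq:press}, $|\int_\Omega\Pi\cdot v_{zz}|\le C(M+S)S$. It follows that
\[
\frac d{dt}\norm{v_z}_2^2+\norm{\nabla v_z}_2^2\le C_1(M^2+S^2+\kappa).
\]
Add $C_1$ times \eqref{eq:L4}, and use the trace inequality $2C_1S^2\le\frac12\norm{\nabla v_z}_2^2+C\norm{v_z}_2^2$ together with $\norm{v_z}_2^2\le\kappa$. The result is
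\[
\frac d{dt}\big(C_1E+\norm{v_z}_2^2\big)+\frac12\norm{\nabla v_z}_2^2\le C\kappa E .
\]
By Gronwall's inequality, $v_z\in L^\infty(a,b;L^2)\cap L^2(a,b;H^1)$.

\textbf{Step 4: conclusion.} Let $m=\norm v_{L^2_zL^4_H}+\norm{v_z}_{L^2_zL^4_H}$. Since $\norm g_{L^2_zL^4_H}^2\le C\norm g_2\norm g_{1,2}$, Steps 1 and 3 give $m\in L^4(a,b)$. Define
\[
B(t)u=P\big(v\cdot\nabla_Hu+w(u)v_z\big),\qquad\text{so that } Bv=F(v,v).
\]
By \eqref{eq:sup}, and \eqref{eq:key} with $p=q=2$ and $\mu=1$,
\[
\norm{B(t)u}_2\le Cm(t)[u]_{2,4}\le Cm(t)\norm u_Y^{1/2}\norm u_{2,2}^{1/2}.
\]
By Lemma~\ref{lem:pert}, the problem $\partial_tu+Lu+Bu=f$, $u(a)=v(a)$ has a solution $u\in\E^{2,2}(a,b)$. Uniqueness on each interval $(a,\tau)$ gives $u=v$.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem~\ref{thm:glob}]
Let $v$ and $t_+$ be as in Proposition~\ref{prop:loc}. By Section~\ref{sec:pre}, $Qv=0$ and $v$ solves \eqref{eq:PE}. Set $\delta_0=t_+$, and suppose that $f\in L^2(\delta,T;L^2)$ with $0<\delta<t_+$. Fix $a\in(\delta,t_+)$.

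For $a<\tau<t_+$ we have $v\in\E^{p,q}(\delta,\tau)$. Since $2<2p$ and $2<2q$, Lemma~\ref{lem:change} gives $v\in\E^{2,2}(a,\tau)$. Proposition~\ref{prop:apriori} then gives $v\in\E^{2,2}(a,t_+)$.

To return to $(p,q)$, define
\[
\Big(\frac1{p_j},\frac1{q_j}\Big)=\Big(1-\frac jn\Big)\Big(\frac12,\frac12\Big)+\frac jn\Big(\frac1p,\frac1q\Big),\qquad j=0,\dots,n,
\]
with $n$ so large that $p_{j+1}<2p_j$ and $q_{j+1}<2q_j$ for all $j<n$. Every pair satisfies $1/p_j+1/q_j\le1$, and $f\in L^{q_j}(a,T;L^{p_j})$ by H\"older's inequality. Applying Lemma~\ref{lem:change} $n$ times, we obtain $v\in\E^{p,q}(a',t_+)$ for some $a'<t_+$. Hence $v\in\E(0,t_+)$, and $t_+=T$ by Proposition~\ref{prop:loc}. Uniqueness is part of Proposition~\ref{prop:Phi}.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

The restriction $\mu\ge1/p+1/q$ enters only through Lemma~\ref{lem:int}. It says that the norm controlling the nonlinearity lies at most halfway between the trace space and $D_p$. The mixed derivative embedding required in \cite{PW,G5} is thereby replaced by \eqref{eq:key}, an inequality at fixed time.

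The assumption $Pf\in L^2(\delta,T;L^2)$ serves only to make the energy estimates available. For $p,q\ge2$ it follows from $Pf\in L^q_\mu(0,T;L^p)$. In that range Theorem~\ref{thm:glob} gives a global solution for every force in the natural class. The argument does not decide whether the assumption can be dropped when $p<2$ or $q<2$.

\end{document}
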